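# Strongly transitive Euclidean buildings for all dihedral affine Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a finite dihedral group and let $\Lambda$ be any $W$-invariant group of translations of the plane. We construct a thick Euclidean building modelled on $\Lambda\rtimes W$ whose automorphism group is transitive on charts. In fact, every isomorphism between convex finite subcomplexes extends to an automorphism. Berenstein and Kapovich proved existence, without any transitivity, when $\Lambda$ is countable and dense and all vertices are special, and when $\Lambda=\mathbb R^2$. Our theorem achieves simultaneously the three generalizations that they asked for.

## 1. Introduction

Let $A=\mathbb R^2$ and let $W$ be the dihedral reflection group of order $2m$, where $m\ge2$. Let $\Lambda\le\mathbb R^2$ be a $W$-invariant subgroup, and put $W_{af}=\Lambda\rtimes W$.

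A *wall* is the fixed line of a reflection in $W_{af}$. A point is *special* if it lies on $m$ walls. The pair $(A,W_{af})$ is *special* if every point on two walls is special. A line or direction is *regular* if it is parallel to no wall. A *sector* is a translate of a closed Weyl chamber of $W$.

A *polygon* is a nonempty intersection of finitely many closed half-planes. It may be unbounded, have dimension less than two, or equal $A$. It is a *Weyl polygon* if the half-planes can be chosen to be bounded by walls.

A *Euclidean building modelled on* $(A,W_{af})$ is a set $X$ with an atlas $\mathcal F$ of injections $A\to X$, called *charts*. Their images, the *apartments*, must cover $X$, and the following axioms must hold.

- **(B1)** $\mathcal F$ is closed under precomposition with $W_{af}$.
- **(B2)** For $f,f'\in\mathcal F$, the set $f^{-1}(f'(A))$ is empty or is a Weyl polygon on which $f'^{-1}f$ agrees with an element of $W_{af}$.
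- **(B3)** Any two sector germs (germs at the tips) lie in a common apartment.
- **(B4)** Two sectors with the same tip and opposite germs lie in a unique apartment.
- **(B5)** The Euclidean metrics of the apartments define a CAT(0) metric on $X$.

This is Parreau's axiom system [P], as used in [BK, §4]. For its equivalence with the axioms of Tits [T2], see [P] and [Sc]. The building is *thick* if every wall bounds three half-apartments that are otherwise disjoint.

### Previous results

Berenstein and Kapovich [BK, Theorem 1.1] constructed a thick building for every $m$, provided that $\Lambda$ is countable and dense and $(A,W_{af})$ is special. They deduced the case $\Lambda=\mathbb R^2$ by taking an ultralimit. In [BK, §11] they posed three problems:

1. remove the assumption that $(A,W_{af})$ is special;
2. allow uncountable $\Lambda$ other than $\mathbb R^2$;
3. make the automorphism group transitive on apartments.

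To my knowledge, theirs is still the best existence theorem for general $m$. More is known in particular cases.

- Strongly transitive examples come from Bruhat–Tits theory [BT] for $m=3,4,6$, and from Ree groups [HKW] for $m=8$. Their buildings at infinity are Moufang polygons, which exist for no other $m\ge3$ [TW].
- Ronan [Ro] gave a general construction of discrete examples, without control of automorphisms.
- Struyve and Van Maldeghem [SV] constructed explicit nondiscrete examples that are not of Bruhat–Tits type for $m=3,4$.
- For $\Lambda=0$ the buildings are cones over generalized $m$-gons. Strongly transitive generalized $m$-gons were constructed by Tits [T1] and Tent [Te].

### The new result

A *finite subcomplex* of a building is a finite union of sets $f_i(P_i)$, where $f_i\in\mathcal F$ and $P_i$ is a Weyl polygon. A bijection $\theta$ between finite subcomplexes is an *isomorphism* if, for some such decomposition, each $\theta f_i|_{P_i}$ is the restriction of a chart.

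**Theorem 1.** *For every $m\ge2$ and every $W$-invariant subgroup $\Lambda\le\mathbb R^2$, there is a thick Euclidean building $(X,\mathcal F)$ modelled on $(A,W_{af})$, with $|\mathcal F|\le\max(|\Lambda|,\aleph_0)$, that has the following properties.*

**(a)** *$\operatorname{Aut}(X,\mathcal F)$ is transitive on $\mathcal F$. Thus it is transitive on apartments, and the stabilizer of an apartment induces all of $W_{af}$ on it.*

**(b)** *Every isomorphism between convex finite subcomplexes extends to an automorphism. In particular, for every $n$, the pointwise stabilizer of a wall is transitive on ordered $n$-tuples of half-apartments that are bounded by this wall and otherwise disjoint.*

**(c)** *Let $Z$ be a CAT(0) space covered by finitely many isometric embeddings $A\to Z$ that satisfy (B2). Then some injection $Z\to X$ takes these embeddings to charts.*

**(d)** *If $m\ge3$, neither the generalized polygon at infinity nor the link of any special point is Moufang.*

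This solves problems 1–3 together. The theorem also covers discrete $\Lambda$. It then gives countable strongly transitive affine buildings of types $\tilde A_2,\tilde C_2,\tilde G_2$ that are not Bruhat–Tits buildings. These are not locally finite, and in type $\tilde A_2$ they could not be [Ra]. As in [BK], we do not require metric completeness or maximality of the atlas.

### Method

We alternate two equivariant operations. The first attaches Euclidean wedges, performing a step of Tits' free construction [T1] in all links at once. The second is an HNN-type construction that creates automorphisms. The idea of gluing flat pieces to CAT(0) complexes comes from [BK], but we do not use their corridors, which require special vertices.

The main point is that the limit has enough apartments. We prove this by sweeping a line across the plane and showing that only finitely many wedges are needed. The picture of colliding tracks in this argument was suggested by scattering diagrams [KS], although no result about them is used.

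## 2. Complexes and scaffolds

For $a\in A$, let $k(a)$ be the number of walls through $a$, let $W_a$ be its stabilizer in $W_{af}$, and let $\Sigma_a$ be its circle of directions. If $k=k(a)\ge1$, the $2k$ *wall directions* cut $\Sigma_a$ into *edges* of length $\pi/k$, which $W_a$ permutes simply transitively. If $k=0$, we regard the whole circle as one edge.

Near a point $a$, a Weyl polygon is cut out by walls through $a$. Every Weyl polygon contains a point with $k\ge2$, since it has a vertex or contains a wall.

### Complexes

A *complex* is a set $Y$ with a collection of injections $\varphi:P\to Y$ defined on Weyl polygons. We call these maps *patches* and their images *cells*. We require:

- **(C1)** The cells cover $Y$. Every patch is the restriction of a two-dimensional patch. The collection is closed under restriction to Weyl polygons and precomposition with $W_{af}$.
- **(C2)** For patches $\varphi:P\to Y$ and $\psi:P'\to Y$, the set $\varphi^{-1}(\psi(P'))$ is a finite union of Weyl polygons, on each of which $\psi^{-1}\varphi$ agrees with an element of $W_{af}$.

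We will often use the following consequence.

**(R)** *Suppose two patches agree on a segment issuing from $a$ in a non-wall direction $\xi$. Then, near $a$, they are defined and agree on the cone over the edge of $\Sigma_a$ containing $\xi$.*

Indeed, one of the polygons in (C2) contains an initial part of the segment, hence the germ of that cone. The corresponding element of $W_{af}$ fixes a segment that lies in no wall, so it is the identity.

A *finite subcomplex* is a finite union of cells. A bijection $\theta:C\to C'$ of finite subcomplexes is an *isomorphism* if $C$ is the union of the images of finitely many patches $\varphi_i$ such that each $\theta\varphi_i$ is a patch.

### Links

A *direction* at $y\in Y$ is the germ of a segment issuing from $y$ in a cell. A subset *contains* a direction if it contains a representative segment. The directions at $y$ form the *link* $\operatorname{Lk}(y,Y)$.

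Write $y=\varphi(a)$ and $k=k(y):=k(a)$. By (C2) and (R), the link is a circle of length $2\pi$ if $k=0$. If $k\ge1$, it is a metric graph with edges of length $\pi/k$, whose vertices are the wall directions. Normalizing the patches at $y$ so that $a\mapsto y$ gives a well-defined *type* map
$$\operatorname{Lk}(y,Y)\longrightarrow\Sigma_a/W_a .$$
For $k\ge1$ it maps each edge isometrically onto this interval, so the link is bipartite. For $k=1$ the link has exactly two vertices.

The link $\operatorname{Lk}(y,K)$ of a finite subcomplex $K\ni y$ is a subgraph, and is the whole circle if $k=0$. Near $y$, the subcomplex is the cone over this link.

Since $K$ is obtained from finitely many polygons by finitely many isometric identifications, it can be subdivided into finitely many convex Euclidean *faces*, each contained in a cell. Faces may be unbounded and need not be Weyl polygons. We give $K$ the resulting topology and, if it is connected, its complete path metric.

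A *block* is a finite subcomplex whose links are nonempty and have no vertices of valence less than two. A block is a finite union of two-dimensional cells, and a finite union of blocks is a block.

The *link condition* is:

- **(LC)** Every cycle in every link has length at least $2\pi$.

Under (LC), two distinct non-backtracking paths with the same endpoints in a link have total length at least $2\pi$. In particular, a non-backtracking path of length at most $\pi$ is a shortest path.

### Corners, wedges and scaffolds

Let $k=k(y)\ge2$. A *corner* at $y$ is an unordered pair of vertices of $\operatorname{Lk}(y,Y)$ at distance greater than $\pi$ (possibly infinite), whose types are equal if $k$ is odd and different if $k$ is even. These are the types of the ends of a path with $k-1$ edges.

A *wedge* $N$ is the image of a patch whose domain is an angular region of angle $\pi-\pi/k(a)$ bounded by two wall rays from $a$, where $k(a)\ge2$. The image of $a$ is its *apex*. The images of the rays are its *sides*, and their union is $\partial N$.

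A *scaffold* of $Y$ is a family $\mathcal K$ of simply connected blocks with two properties.

- **(S1)** Every finite subcomplex lies in a member of $\mathcal K$.
- **(S2)** Let $y\in K\in\mathcal K$. Let $\gamma$ be an embedded arc of length less than $\pi$ in $\operatorname{Lk}(y,Y)$ that meets $\operatorname{Lk}(y,K)$ exactly in its two endpoints. Then there is a wedge $N$ with apex $y$ such that
$$\operatorname{Lk}(y,N)=\gamma,\qquad N\cap K=\partial N,\qquad K\cup N\in\mathcal K .$$

### Flat maps

A *straight path* is a finite concatenation of segments or rays in cells whose two directions at each junction have distance at least $\pi$ in the link of $Y$.

A map $\sigma$ from a polygon $\Omega$ to $Y$ is *admissible* if $\Omega$ is a finite union of polygons on each of which $\sigma$ is the restriction of a patch. It is *flat* if it is admissible and injective and $\Omega$ is two-dimensional.

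**Lemma 2.** *Suppose that $Y$ satisfies (LC) and has a scaffold.*

1. *Every simply connected block is CAT(0), and the straight paths in it are geodesics. Hence straight paths are injective, and two points of $Y$ are joined by at most one.*
2. *Let $\sigma$ be admissible on a two-dimensional polygon $\Omega$. If $\sigma$ is locally injective in the interior of $\Omega$, then none of its induced maps on directions backtracks. If none backtracks, then $\sigma$ is flat and maps segments to straight paths.*
3. *If $\sigma:\Omega\to Y$ and $\sigma':\Omega'\to Y$ are flat, then $\sigma^{-1}(\sigma'(\Omega'))$ is empty or is a polygon on which $\sigma'^{-1}\sigma$ agrees with an element of $W_{af}$.*
4. *If $\sigma$ is flat on a Weyl polygon $\Omega$, then $\Omega$ is a finite union of Weyl polygons on each of which $\sigma$ is a patch.*

*Proof.* (1) A metric graph of girth at least $2\pi$ is CAT(1), so the cone over it is CAT(0) [BH, II.3.14]. A complete, simply connected, locally CAT(0) length space is CAT(0) [BH, II.4.1]. Straight paths in a block are local geodesics, and local geodesics in a CAT(0) space are geodesics [BH, II.1.4]. The last assertion follows from (S1).

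(2) Backtracking at a direction means that two small adjacent angular regions are folded onto each other. This violates local injectivity at interior points of their common ray. If there is no backtracking, opposite directions have images at distance $\pi$, by (LC). So segments map to straight paths, and $\sigma$ is injective by (1).

(3) The set is a finite union of polygons. It is convex by (1) and (2), so it is a polygon. On it, $\sigma'^{-1}\sigma$ preserves distances. This map agrees with some $w\in W_{af}$ on a piece of top dimension, hence everywhere.

(4) Let $\varphi:P\to Y$ agree with $\sigma$ on a two-dimensional piece of $\Omega$. By (3), $D=\sigma^{-1}(\varphi(P))$ is a polygon on which $\sigma=\varphi$. Suppose a side of $D$ lies in no wall. Its relative interior then lies in the interiors of $\Omega$ and $P$. Just outside $D$, along some subsegment of this side, $\sigma$ is given by a patch $\psi$. By (R), $\psi=\varphi$ near a point of this subsegment. So $D$ extends across the side, a contradiction. Thus $D$ is a Weyl polygon, and finitely many such sets $D$ cover $\Omega$. ∎

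## 3. The sweeping theorem

Throughout this section, $X$ is a complex that satisfies (LC), has a scaffold $\mathcal K$, and has no corners.

**Theorem 3.** *Let $\ell\subset A$ be a regular line, and let $\sigma:\ell\to X$ be admissible and a straight path. Then $\sigma$ extends to a flat map $A\to X$.*

Choose orthonormal coordinates $(x,\tau)$ with $\ell=\{\tau=0\}$. We call $\tau$ the *height*; no wall is horizontal. Put $\ell_t=\{\tau=t\}$ and $\Omega_t=\{0\le\tau\le t\}$. A *development* is a map
$$\{0\le\tau<T\}\to X,\qquad 0<T\le\infty,$$
that is flat on $\Omega_t$ whenever $0<t<T$.

### Local extension

**Lemma 4.**

1. *Any two directions at a point $y$ lie on a cycle of length $2\pi$. If they are at distance $\pi$ and are not vertices, this cycle is unique.*
2. *Let $\Gamma\subset\operatorname{Lk}(y,X)$ be a cycle of length $2\pi$. Suppose a patch $\varphi$ maps a non-wall direction $\xi\in\Sigma_a$ into $\Gamma$. Then there is a flat map $\delta$ on a small square centred at $a$ with $\delta(\Sigma_a)=\Gamma$ and $\delta(\xi)=\varphi(\xi)$.*

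*Proof.* (1) All valences are at least two by (S1), so existence is clear for $k=k(y)\le1$. Let $k\ge2$. As there are no corners, each vertex is within $k-1$ edges of one end of any given edge. So any two edges lie on a non-backtracking path with at most $k+1$ edges, which we prolong to exactly $k+1$ edges. Its ends do not form a corner, so they are also joined by a path with at most $k-1$ edges. By (LC), the two paths form a cycle of length $2\pi$.

For uniqueness, (LC) shows that distinct paths of length $\pi$ between the two points leave the first point in different directions. There are only two such directions.

(2) If $k=0$, take $\varphi$. Otherwise, parametrize $\Gamma$ by the type-preserving isometry from $\Sigma_a$ that agrees with $\varphi$ on the edge containing $\xi$. On each edge it is induced by a patch. These patches agree near $a$ on common rays, and so define $\delta$. This map is injective near $a$ because finite subcomplexes are locally conical. ∎

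**Lemma 5.**

1. *An admissible straight path $\ell_t\to X$ extends to a flat map on some strip $|\tau-t|\le\varepsilon$.*
2. *Suppose two flat maps are defined on closed strips or half-planes on opposite sides of $\ell_t$, and agree on $\ell_t$. Then their union is flat.*
3. *A development whose image lies in a member of $\mathcal K$ extends to a flat map on the closure of its domain.*

*Proof.* (1) Divide $\ell_t$ at points $b_1<\dots<b_r$ so that the path is given on the successive intervals by patches $\varphi_0,\dots,\varphi_r$. By Lemma 4(1), its two directions at $b_i$ are antipodal on a cycle of length $2\pi$. Lemma 4(2) gives a flat map $\delta_i$ near $b_i$ that agrees with the path. By (R), we can choose $b_i^-<b_i<b_i^+$ close to $b_i$ so that $\delta_i=\varphi_{i-1}$ near $b_i^-$ and $\delta_i=\varphi_i$ near $b_i^+$.

The intervals $[b_i^+,b_{i+1}^-]$ and the two outer rays lie in the interiors of the domains of their patches, since $\ell_t$ is regular. By convexity they have positive distance from the boundaries of those domains. Cut a sufficiently thin strip vertically at the points $b_i^\pm$, and use the maps $\varphi_i$ and $\delta_i$ alternately. The result is admissible and locally injective, hence flat.

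(2) Consider a point of $\ell_t$. By (R), the union is given by a single patch around each of the two horizontal directions. So its map on directions does not backtrack, and Lemma 2(2) applies.

(3) The development $\sigma:\Omega\to K$ is an isometric embedding, so it extends continuously to $\overline\Omega$. The preimages of the two-dimensional faces of $K$ are convex and closed in $\Omega$. Those with nonempty interior, say $D_1,\dots,D_n$, cover $\Omega$ and have disjoint interiors.

Separate $D_i$ from each other $D_j$ by a line. The intersection of the resulting half-planes with $\overline\Omega$ equals $\overline{D_i}$, which is therefore a polygon. By Lemma 2(3) and continuity, $\sigma$ agrees with a patch on $\overline{D_i}$. The extension is thus admissible, and it is flat by Lemma 2(2). ∎

### Finiteness

**Proposition 6.** *The image of every development $\sigma:\Omega=\{0\le\tau<T\}\to X$ lies in a member of $\mathcal K$.*

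*Proof.* **Step 1: adding wedges.** Choose $K_0\in\mathcal K$ containing $\sigma(\Omega_\varepsilon)$ for some $\varepsilon>0$. Suppose that $K_{j-1}$ has been defined and does not contain $\sigma(\Omega)$.

For $t<T$, the set $\Omega_t\cap\sigma^{-1}(K_{j-1})$ is a finite union of polygons. So there is a largest $t_j<T$ with $\sigma(\Omega_{t_j})\subset K_{j-1}$. Call a point of $\ell_{t_j}$ *blocked* if no neighbourhood of it maps into $K_{j-1}$. Blocked points exist: for $t>t_j$, the closure of $\Omega_t\setminus\sigma^{-1}(K_{j-1})$ is a finite union of polygons, on which $\tau$ attains its infimum $t_j$.

Let $a$ be blocked, and put $y=\sigma(a)$ and $k=k(a)$. The subgraph $\operatorname{Lk}(y,K_{j-1})$ contains the images of all edges of $\Sigma_a$ that meet the closed lower half-circle, but it does not contain $\sigma(\Sigma_a)$. Hence $k\ge2$. The remaining $k-1$ edges map to an arc $\gamma$ whose vertices are the images of the $k$ upward wall directions.

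Some subarc of $\gamma$ meets $\operatorname{Lk}(y,K_{j-1})$ exactly in its endpoints. By (S2), this subarc is the link of a wedge at its apex. So it has $k-1$ edges and equals $\gamma$. In particular, $a$ is a vertex of the polygonal set $\sigma^{-1}(K_{j-1})$, and there are only finitely many blocked points.

Choose a blocked point $a_j$, let $N_j$ be its wedge, and put $K_j=K_{j-1}\cup N_j\in\mathcal K$. A neighbourhood of $a_j$ now maps into $K_j$. Thus the points $a_j$ are distinct, and the nondecreasing sequence $(t_j)$ takes each value only finitely often.

Suppose, for a contradiction, that the process never stops. Put $T'=\sup t_j$. Then $t_j<T'$ for all $j$.

**Step 2: tracks.** Fix a subdivision of $K_0$ into faces. A *track* is a nonempty set $\sigma^{-1}(e)$, where $e$ is either a side of some $N_j$ or a closed one-dimensional face of $K_0$ running along a wall.

By uniqueness of straight paths, each track is a point or an interval in a wall. The two tracks of $N_j$ start at $a_j$ and rise in the two extreme upward wall directions.

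Only finitely many points are endpoints of tracks from $K_0$ or preimages of zero-dimensional faces of $K_0$. Choose $0<t_*<T'$ so that none of them has height in $[t_*,T')$.

Let $t_*<\tau(a)<T'$. Call a direction at $a$ that lies along a track *incoming* if it points downward, and *outgoing* if it points upward. Directions are counted without multiplicity. We claim:

- **(i)** If $a$ is none of the $a_j$, then every outgoing direction is opposite to an incoming one.
- **(ii)** If $a=a_j$, the outgoing directions are exactly the two extreme upward wall directions.
- **(iii)** If $a=a_j$, there are at least two incoming directions.

Claim (i) holds because no track starts at $a$.

For (ii), the tracks of $N_j$ supply the two extreme directions. The other upward wall directions map into the interior of $\gamma$, so they lie on no track coming from $K_{j-1}$. For $h>j$, the tracks of $N_h$ rise from a point $a_h\ne a$ of height at least $\tau(a)$, so they miss $a$.

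For (iii), put $y=\sigma(a)$. By (LC), the ends of $\gamma$ are at distance greater than $\pi$ in $\operatorname{Lk}(y,K_{j-1})$.

Call a metric graph a *book* if it consists of two *poles* joined by at least two arcs of length $\pi$. A book has diameter $\pi$, and the only point at distance $\pi$ from a pole is the other pole. A circle of length $2\pi$ is a book with any antipodal pair as poles. Suppose that there is at most one incoming direction at $a$, and call it $\xi$ if it exists. We show that $\operatorname{Lk}(y,K_{j-1})$ is a book, which is a contradiction.

Consider the first $K_h$ that contains $y$.

- If $h>0$, then $y$ is interior to $N_h$, so its link in $K_h$ is a circle.
- If $h=0$, the link is a circle unless $y$ is interior to a one-dimensional face running along a wall. In that case it is a book. Since $a$ is not an endpoint of the corresponding track, one pole is $\sigma(\xi)$.

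At a later index $h<j$, the link changes only if $y\in\partial N_h$. As $a\ne a_h$, the point $y$ is not the apex, and the track from $a_h$ to $a$ gives the incoming direction $\xi$. So $N_h$ adds an arc of length $\pi$ with one end at $\sigma(\xi)$. By (LC), its other end is at distance at least $\pi$ from $\sigma(\xi)$ in the previous link. It is therefore the other pole, and the link remains a book with pole $\sigma(\xi)$. This proves (iii).

**Step 3: a decreasing word.** Give each wall its *velocity* $dx/d\tau$. There are $m$ possible velocities. Call a point an *event* if it is an endpoint of a track or an intersection of two nonparallel tracks. For $t<T'$, only finitely many tracks meet $\Omega_t$, so $\Omega_t$ contains finitely many events.

If $t\in(t_*,T')$ is not the height of an event, let $w(t)$ be the word that lists, from left to right, the velocities at the points where $\ell_t$ meets the tracks. Order words first by length and then lexicographically. This is a well-order compatible with concatenation.

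The word changes only at events. At an event, the incoming velocities, which occur in strictly decreasing order, are replaced by the outgoing velocities, which occur in strictly increasing order.

- At an event other than an $a_j$, claim (i) shows that the new factor is shorter than the old one or is its increasing rearrangement. So the word does not increase.
- At $a_j$, the old factor has length at least two by (iii). By (ii), the new factor has length two and begins with the least velocity of any wall through $a_j$. That velocity is smaller than the first letter of the old factor. So the word strictly decreases.

Infinitely many $t_j$ lie in $(t_*,T')$, so we obtain an infinite decreasing sequence of words. This contradiction shows that some $K_j$ contains $\sigma(\Omega)$. ∎

*Proof of Theorem 3.* By Lemma 5(1) and Zorn's lemma, $\sigma$ extends to a maximal development, say on $\{0\le\tau<T\}$. By Proposition 6 and Lemma 5(3), this development extends to a flat map on the closure of its domain.

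If $T<\infty$, the restriction to $\ell_T$ is straight by Lemma 2(2). Lemma 5(1) and (2) then extend the development further, contradicting maximality. Hence $\sigma$ extends to a flat map on the upper half-plane. The same holds for the lower half-plane, and Lemma 5(2) finishes the proof. ∎

## 4. The construction

To preserve (S2), each new wedge must be attached inside all members of the scaffold that contain its corner. The next definition makes this possible.

Let $\mathcal K$ be a scaffold of $Y$. A finite set $Q$ of directions is an *anchor* if, for every direction $\beta$ of $Y$, there is a block $L(Q,\beta)$ containing $\beta$ such that
$$L(Q,\beta)\subset K\quad\text{for every }K\in\mathcal K\text{ that contains }Q\text{ and }\beta .$$

A *stage* is a triple $(Y,G,\mathcal K)$. Here $Y$ is a nonempty complex satisfying (LC), $\mathcal K$ is a scaffold, and $G$ is a free group acting on $Y$ and preserving the patches and $\mathcal K$. We also require:

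- **(T1)** $G$ acts freely on the set of corners.
- **(T2)** Every corner is an anchor, and at least one anchor exists.

A stage $(Y',G',\mathcal K')$ *extends* $(Y,G,\mathcal K)$ if $Y\subset Y'$, the patches of $Y$ are patches of $Y'$, $G\le G'$ compatibly with the actions, and $\mathcal K\subset\mathcal K'$.

### Filling corners

**Lemma 7.** *Let $L$ be a block in a stage, and let $r\subset A$ be a wall ray starting at a point $a$ with $k(a)\ge2$. Suppose some patch maps the initial direction of $r$ to a direction $\alpha$ in $L$. Then there is a straight path $\rho:r\to L$ with initial direction $\alpha$ such that $r$ is a finite union of Weyl polygons on each of which $\rho$ is a patch.*

*Proof.* Write $L$ as a union of two-dimensional cells $E_1,\dots,E_n$. Choose $E_i$ containing $\alpha$, and normalize its patch to map the initial direction of $r$ to $\alpha$. Follow this patch along $r$ as long as it is defined.

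If we stop at a point $b$, then $k(b)\ge2$. Starting from the backward direction, follow a non-backtracking path of length $\pi$ in $\operatorname{Lk}(\rho(b),L)$. Its endpoint is at distance $\pi$ from the backward direction and has the type of the forward direction of $r$ at $b$. We can therefore repeat the procedure from $b$ with this direction, and the path remains straight.

No $E_i$ is used twice. Otherwise, by Lemma 2(1), the intervening path would be a segment of $E_i$ prolonging the maximal segment already traversed. So the procedure ends after at most $n$ steps. ∎

**Proposition 8.** *Every stage $(Y,G,\mathcal K)$ has an extension $(Y',G,\mathcal K')$ in which no corner of $Y$ remains a corner.*

*Proof.* Let $c=\{\alpha,\beta\}$ be a corner at $\varphi(a)$. The block
$$L_c=L(c,\alpha)\cup L(c,\beta)$$
lies in every member of $\mathcal K$ that contains $c$.

Choose an angular region $U_c$ at $a$ of angle $\pi-\pi/k(a)$ whose sides are wall rays with the types of $\alpha$ and $\beta$. Lemma 7 gives a map $\rho_c:\partial U_c\to L_c$ with initial directions $\alpha,\beta$. It is straight, hence injective.

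By (T1), we can make these choices for one corner in each orbit and transport them by $G$. Form $Y'$ by attaching a copy of each $U_c$ to $Y$ along $\rho_c$. Declare the maps $U_c\to Y'$ to be patches, and close the collection under (C1). Lemma 7 ensures (C2), and $G$ acts on $Y'$. Write $N_c$ for the new wedges.

*Link condition.* At interior points of the wedges, the links are circles of length $2\pi$. At $y\in Y$, with $k=k(y)$, the link acquires *new arcs* whose interiors are disjoint and unbranched:

- an arc with $k-1$ edges for each corner at $y$, whose ends were at least $k+1$ edges apart;
- an arc with $k$ edges for each wedge whose boundary passes through $y$ away from its apex, whose ends were at least $k$ edges apart.

A cycle using at most one new arc has at least $2k$ edges. A cycle using two or more has more than $2k-2$ edges, since two arcs of the first kind never have the same pair of ends. The link is bipartite, so (LC) follows.

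*Scaffold.* Let $\mathcal K'$ consist of the sets
$$K'=K\cup\bigcup_{c\in F}N_c,$$
where $K\in\mathcal K$ and $F$ is a finite set of corners of $Y$ contained in $K$. Since $\partial N_c\subset L_c\subset K$, we have $K'\cap Y=K$, and $K'$ deformation retracts onto $K$. Thus $\mathcal K'$ is a $G$-invariant family of simply connected blocks satisfying (S1).

Let $y,\gamma,K'$ be as in (S2). Then $y\in K$, because $K'$ contains the whole link of any interior point of its wedges. If $\gamma$ lies in $\operatorname{Lk}(y,Y)$, apply (S2) to $K$.

Otherwise $\gamma$ contains an edge of a new arc $\operatorname{Lk}(y,N_c)$ with $c\notin F$, and hence contains that whole arc. Since $\gamma$ has fewer than $k$ edges, $y$ is the apex and $\gamma=\operatorname{Lk}(y,N_c)$. Its endpoints form $c$, which therefore lies in $K$. So $N_c$ is the required wedge.

*Anchors and freeness.* Every direction of $Y'$ is either a direction of $Y$ or is *new*, meaning that it points into the interior of a unique $N_c$. A member $K'$ that contains such a new direction has $c\in F$, so it contains the block $L_c\cup N_c$.

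It follows that every anchor $Q$ of $Y$ remains an anchor: use $L(Q,\beta)$ for old directions $\beta$, and $L_c\cup N_c$ for new ones.

A corner of $Y'$ must contain a new direction, since otherwise it would be a corner of $Y$, and these have been filled. If this direction lies in $N_c$, then every member of $\mathcal K'$ containing the corner contains the anchor $c$. So the corner is an anchor.

Finally, the stabilizer of this corner permutes the one or two wedges determined by its new directions. As $G$ acts freely on the new wedges, the stabilizer is finite, hence trivial. ∎

### Adding automorphisms

Call a subgraph of a link *convex* if it contains every non-backtracking path of length less than $\pi$ whose endpoints it contains. A nonempty finite subcomplex $C\subset Y$ is *tight* if it is connected, contains no corner of $Y$, and $\operatorname{Lk}(y,C)$ is convex in $\operatorname{Lk}(y,Y)$ for every $y\in C$.

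**Proposition 9.** *Every stage $(Y,G,\mathcal K)$ has an extension $(\hat Y,\hat G,\hat{\mathcal K})$ with the following property. For each isomorphism $\theta:C\to C'$ between tight subcomplexes of $Y$, there is $g_\theta\in\hat G$ with*
$$g_\theta|_C=\theta\qquad\text{and}\qquad g_\theta Y\cap Y=C' .$$

*Proof.* Let $\hat G$ be the free product of $G$ with the free group on symbols $g_\theta$. Let $\mathcal T$ be the Bass–Serre tree [Se] with vertices $gG$ and an edge $(g,\theta)$ from $gG$ to $gg_\theta G$ for each $g\in\hat G$ and each $\theta$. The group $\hat G$ acts freely on the edges, without inversions.

Over each vertex $v=gG$ place the copy $Y_v=gY$ of $Y$ in $\hat G\times_GY$. Along the edge $(g,\theta)$, identify $gg_\theta\cdot p$ with $g\cdot\theta(p)$ for all $p\in C$. Let $\hat Y$ be the result, with the patches of all the $Y_v$. Write $C_e$ for the subcomplex identified along an edge $e$.

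Since $\mathcal T$ is a tree, each $Y_v$ embeds in $\hat Y$, and $Y_v\cap Y_{v'}\subset C_e$ for every edge $e$ between $v$ and $v'$. Condition (C2) follows by composing the identifications along a path in $\mathcal T$. The elements $g_\theta$ have the stated properties.

For a direction $\alpha$, the vertices $v$ such that $Y_v$ contains $\alpha$ span a subtree $\mathcal T_\alpha$. For a subtree $\mathcal S$, put $Y_{\mathcal S}=\bigcup_{v\in\mathcal S}Y_v$.

*Convexity.* We claim that every $\operatorname{Lk}(y,Y_{\mathcal S})$ is convex in $\operatorname{Lk}(y,\hat Y)$. Let $\gamma$ be a non-backtracking path of length less than $\pi$ with endpoints in it. Add as few vertices as possible to $\mathcal S$ to obtain a subtree $\mathcal S'$ with $\gamma\subset\operatorname{Lk}(y,Y_{\mathcal S'})$. Finitely many suffice.

Suppose $\mathcal S'\ne\mathcal S$. Choose a leaf $v$ of $\mathcal S'$ outside $\mathcal S$, with edge $e$. An excursion of $\gamma$ outside $\operatorname{Lk}(y,Y_{\mathcal S'-v})$ would lie in $\operatorname{Lk}(y,Y_v)$ and have both ends in $\operatorname{Lk}(y,C_e)$. Tightness excludes this. So $v$ can be removed, contradicting minimality.

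*Link condition.* Given a cycle in a link, choose a minimal finite subtree $\mathcal S$ such that the cycle lies in $\operatorname{Lk}(y,Y_{\mathcal S})$. If $\mathcal S$ is one vertex, use (LC) for $Y$.

Otherwise, let $v$ be a leaf. The convex subgraphs $\operatorname{Lk}(y,Y_v)$ and $\operatorname{Lk}(y,Y_{\mathcal S-v})$ cover the cycle, and neither contains it. The cycle therefore has an open arc outside each of them. These arcs are disjoint, and when chosen maximal each has length at least $\pi$. So (LC) holds.

*Scaffold.* Let $\mathcal K_v$ be the translated scaffold of $Y_v$. For each incident vertex–edge pair $(v,e)$, choose an anchor $Q_{v,e}$ of $Y_v$. We can do so equivariantly because $\hat G$ acts freely on these pairs.

Let $\hat{\mathcal K}$ consist of the sets
$$K=\bigcup_{v\in\mathcal S}K_v,\tag{$*$}$$
where $\mathcal S$ is a finite subtree and $K_v\in\mathcal K_v$ contains $C_e$ and $Q_{v,e}$ for every edge $e$ of $\mathcal S$ at $v$. Then $K\cap Y_v=K_v$ for $v\in\mathcal S$. Each such $K$ is a block, and it is simply connected by van Kampen's theorem because the $C_e$ are connected. The family is $\hat G$-invariant, contains $\mathcal K$, and satisfies (S1).

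Let $\gamma$ be an arc as in (S2). By convexity it lies in $\operatorname{Lk}(y,Y_{\mathcal S})$. Its interior avoids $\operatorname{Lk}(y,C_e)$ for all edges $e$ of $\mathcal S$. So it lies in the link of a single $Y_v$ with $v\in\mathcal S$, and (S2) for $K_v$ supplies the wedge.

*Freeness on corners.* Let $c=\{\alpha,\beta\}$ be a corner of $\hat Y$. It is a corner of any $Y_v$ that contains it. Hence no $C_e$ contains it, and $\mathcal T_\alpha\cap\mathcal T_\beta$ has no edge. There are two cases.

- The intersection is one vertex $v_0$. The stabilizer of $c$ fixes $v_0$, so it is trivial by (T1) for $Y_{v_0}$. Put $Q_0=c$.
- The intersection is empty. The stabilizer of $c$ preserves the finite nonempty set of edges on the shortest path between the two subtrees. So it is finite, hence trivial. Let $v_0$ be an end of this path, let $e_0$ be the edge of the path at $v_0$, and put $Q_0=Q_{v_0,e_0}$.

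This proves (T1).

*Anchors.* In both cases, $Q_0$ is an anchor of $Y_{v_0}$. If a member $(*)$ contains $c$, then $\mathcal S$ meets both $\mathcal T_\alpha$ and $\mathcal T_\beta$. It follows that $v_0\in\mathcal S$ and that $K_{v_0}$ contains $Q_0$.

Let $\eta$ be any direction, and let $v$ be the vertex of $\mathcal T_\eta$ nearest to $v_0$. If $v=v_0$, put $Q=Q_0$. Otherwise put $Q=Q_{v,e}$, where $e$ is the last edge of the path from $v_0$ to $v$.

If $(*)$ contains $c$ and $\eta$, then $\mathcal S$ contains this path, and $K_v$ contains $Q$ and $\eta$. So $K_v$ contains the block $L(Q,\eta)$ of $Y_v$. This block does not depend on $K$, and therefore $c$ is an anchor.

It remains to find one corner. Take $y\in Y$ with $k(y)\ge2$. The subcomplex $\{y\}$ is tight; let $\theta$ be its identity map. The links of $y$ in $Y$ and in $g_\theta Y$ cannot be joined in $\operatorname{Lk}(y,\hat Y)$, and each has vertices of both types. So $\hat Y$ has a corner, and (T2) holds. ∎

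### The limit

Put $\kappa=\max(|\Lambda|,\aleph_0)$. A block is specified by finitely many Weyl polygons and elements of $W_{af}$. So, up to isomorphism, there are at most $\kappa$ simply connected blocks satisfying (LC).

Form $Y_0$ by attaching one copy of each to $A$: choose a point $\varphi(a)$ of the block with $k(a)\ge2$, and identify it with $a\in A$. Let $\mathcal K_0$ consist of the unions of $A$ with finitely many of these blocks, and let $G_0=1$.

This is a stage. Condition (S2) is vacuous. Every finite set $Q$ of directions is an anchor, with $L(Q,\beta)$ the piece ($A$ or an attached block) that contains $\beta$.

Apply Propositions 9 and 8 alternately to obtain stages $(Y_n,G_n,\mathcal K_n)$, and put
$$X=\bigcup_nY_n,\qquad G=\bigcup_nG_n,\qquad\mathcal K=\bigcup_n\mathcal K_n .$$
Any finite set of patches occurs at a finite stage. Hence $X$ is a complex satisfying (LC), the group $G$ acts on it, and $\mathcal K$ is a scaffold.

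A corner of $X$ would be a corner of $Y_n$ for all large $n$, contrary to Proposition 8. So Section 3 applies to $X$.

By induction, each stage has at most $\kappa$ patches, corners, isomorphisms of finite subcomplexes, and group elements. Thus $X$ has at most $\kappa$ patches.

## 5. Proof of Theorem 1

Let $\mathcal F$ be the set of all flat maps $A\to X$. Axiom (B1) is clear. Axiom (B2) follows from Lemma 2(3) and (4), because a convex finite union of Weyl polygons is a Weyl polygon. Lemma 2(4) also gives $|\mathcal F|\le\kappa$.

### Transitivity

A tight subcomplex $C$ of $X$ is tight in $Y_n$ for all large $n$. Indeed, convexity of its links is inherited. The two directions of a corner of $Y_n$ contained in $C$ would be joined in the link of $X$ by a path of length less than $\pi$. By convexity this path would lie in the link of $C\subset Y_n$, which is impossible.

Proposition 9 therefore gives:

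- **(H1)** Every isomorphism between tight subcomplexes of $X$ is induced by an element of $G$.
- **(H2)** If $C$ is tight and $K$ is any finite subcomplex, some $g\in G$ fixes $C$ pointwise and satisfies $gK\cap K\subset C$.

Let $\sigma$ be a flat map on a Weyl polygon $P$. By Lemma 2(4), it is an isomorphism from $P\subset A\subset X$ onto a finite subcomplex. The links of both subcomplexes are cycles of length $2\pi$ or arcs of length at most $\pi$. These are convex by (LC), so both subcomplexes are tight. By (H1), $\sigma=g|_P$ for some $g\in G$.

Taking $P=A$ proves (a). We also see that every patch extends to a chart. Consequently the apartments cover $X$, and the definitions of finite subcomplexes and isomorphisms in Sections 1 and 2 agree.

### Axiom (B4)

We use two consequences of (B2). An apartment that contains a regular ray from the tip of a sector, running inside that sector, contains the sector. An apartment that contains the initial direction of such a ray contains the germ of the sector.

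**Lemma 10.** *Let $\xi,\xi'$ be directions at $p\in X$ at distance $\pi$, with $\xi$ regular. Then $\xi'$ is regular. Any two rays in apartments with these initial directions lie in a common apartment. The link of this apartment at $p$ is the unique cycle of length $2\pi$ through $\xi$ and $\xi'$.*

*Proof.* Write the first ray as $f(r)$, where $r$ has initial direction $\xi_0$. Lemma 4 gives a flat map $\delta$ with $\delta(\xi_0)=\xi$ and $\delta(-\xi_0)=\xi'$. Thus $\xi'$ is regular, and by (C2) a chart $f'$ containing the second ray can be normalized so that $f'(-\xi_0)=\xi'$.

The map $f$ on $r$ and the map $f'$ on the opposite ray together form an admissible straight path on a regular line. Apply Theorem 3, and then Lemma 4(1). ∎

Sectors with opposite germs have interior directions at distance $\pi$. By Lemma 10 they lie in an apartment. This apartment is unique by (B2), since the only Weyl polygon containing a regular line is $A$. This proves (B4).

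### Axiom (B3)

We adapt the sector arguments of [P]. Fix a sector germ $s$ with tip $q$, and let $R$ be the union of the apartments that contain $s$. We show that $R\cap B$ is open and closed in every apartment $B$.

Let $p\in R\cap B$. In an apartment containing $p$ and $s$, choose a sector $S$ with tip $p$ that contains $s$. Let $\xi$ be an interior direction of $S$ at $p$.

*Openness.* Let $s'$ be any sector germ at $p$. Choose a cycle of length $2\pi$ through $\xi$ and an interior direction of $s'$. Apply Lemma 10 to the ray of $S$ in direction $\xi$ and to a ray in the antipodal direction on this cycle. We obtain an apartment containing $S$ and $s'$. Thus
$$s\text{ and }s'\text{ lie in a common apartment.}\tag{$**$}$$
Applying this to the $2m$ sector germs of $B$ at $p$ shows that $R\cap B$ is open in $B$.

*Closedness.* The cycle $\operatorname{Lk}(p,B)$ contains a direction $\xi'$ at distance $\pi$ from $\xi$. Indeed, a point of this cycle farthest from $\xi$ is joined to $\xi$ by two shortest paths. Its distance is therefore at least $\pi$ by (LC), and at most $\pi$ by Lemma 4.

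Let $S'$ be the sector of $B$ with tip $p$ and interior direction $\xi'$. Lemma 10 gives an apartment $B_p$ in which $S$ and $S'$ are opposite sectors.

Make these choices for each $p\in R\cap B$. Divide these points into at most $2m$ classes according to the parallel class of $S'$ in $B$. If $p$ and $p_0$ are in the same class, then $B_p\cap B_{p_0}$ contains $q$ and a subsector of $S'$. Being closed and convex in $B_p$, it contains the translate of $S'$ with tip $q$. That translate contains $p$, since $q\in S$. Hence $p\in B_{p_0}$.

It follows that $R\cap B$ is a union of at most $2m$ closed sets $B\cap B_{p_0}$.

Thus every apartment that meets $R$ lies in $R$. Any two points of $X$ lie in a connected block, so they are joined by a finite chain of intersecting apartments. Therefore $R=X$, and $(**)$ proves (B3).

### Axiom (B5), and parts (b) and (c)

By (B2) and (B3), measuring distances in apartments gives a well-defined function $d$ on $X\times X$. Any finitely many apartments lie in some $K\in\mathcal K$. By Lemma 2, $K$ is CAT(0) and these apartments are isometrically embedded in it. Each instance of the triangle inequality or of the CAT(0) inequality involves only finitely many apartments, so it holds for $d$. This proves (B5).

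Let $C$ be a nonempty convex finite subcomplex of $(X,d)$. Two directions of $C$ at the same point lie in a common apartment by (B3). If their distance is less than $\pi$, the arc between them in that apartment is the only non-backtracking path of length less than $\pi$ joining them. By convexity, $C$ contains a small triangle spanning this arc. So $C$ is tight, and (H1) proves the first statement of (b).

Now consider half-apartments $H_1,\dots,H_n$ that are bounded by a wall $M$ and otherwise disjoint. By (B2), and after composing with a reflection where necessary, we can parametrize all of them by one model half-plane, with a fixed parametrization of $M$. Any two of them combine to give an injective admissible map of $A$, so their union is an apartment. Hence $H_1\cup\dots\cup H_n$ is convex.

Given a second such tuple, these parametrizations define an isomorphism between the two unions that fixes $M$ pointwise and matches the tuples. This proves the second statement of (b).

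A space $Z$ as in (c) is a simply connected block. It satisfies (LC) because it is CAT(0) and locally a cone over each link [BH, II.3.14]. A copy of it lies in $Y_0$, which proves (c).

### Thickness and part (d)

Let a wall $M$ divide an apartment into halves $H_0$ and $H_1$. Suppose that $H_0,\dots,H_n$ pairwise meet exactly in $M$. Apply (H2) with $C=H_0$ and $K=H_0\cup\dots\cup H_n$. Then
$$gH_1\cap K=gH_1\cap H_0=M,$$
so we may take $H_{n+1}=gH_1$. Thus $M$ bounds infinitely many half-apartments that are otherwise disjoint, and $X$ is thick.

Let $m\ge3$. Let $\Pi$ be either the generalized $m$-gon at infinity or the link of a special point. In the second case, choose $M$ through that point. Each $H_i$ determines a root of $\Pi$, and these roots have the same two end vertices. Fix one end $\zeta$, and let $c_i$ be the chamber of the $i$-th root at $\zeta$. The chambers $c_i$ are distinct.

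Suppose that $\Pi$ is Moufang. Then the root group $U$ of the root determined by $H_0$ acts sharply transitively on the chambers at $\zeta$ other than $c_0$ [TW, Chapters 3–4]. Since there are infinitely many $H_i$, we may renumber them so that $c_2=uc_1$ and $c_3=vc_1$, with $u,v\in U$ and $uv\ne1$. The chamber $c=uvc_1$ then differs from $c_0,c_1,c_2,c_3$.

Apply (H2) to $C=H_0\cup H_1\cup H_2\cup H_3$ and to an apartment $K$ containing a sector, or sector germ, that represents $c$. The resulting element $g$ normalizes $U$ and fixes $c_1,c_2,c_3$. By sharp transitivity it commutes with $u$ and $v$, so it fixes $c$.

Consequently $gK\cap K\subset C$ contains a sector, or sector germ, representing $c$. So $c$ belongs to one of the four roots. As $c$ contains $\zeta$, it equals one of $c_0,\dots,c_3$, a contradiction. This proves (d) and completes the proof of Theorem 1. ∎
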